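\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\calA}{\mathcal{A}}

\begin{document}

\title{{\bf On the Hardness of Approaching the Shannon Capacity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Shannon capacity of a graph is the supremum of the rates of its zero-error codes.
We prove that for all $\eps,\delta>0$ it is $\NP$-hard to distinguish $n$-vertex graphs with an independent set of size $n^{1-\eps}$ from graphs in which every code, of any length $k$, that withstands $\delta k$ additional erasures has at most $n^{\eps k}$ words.
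This gives optimal inapproximability for the zero-error rate at every fixed block length, for the zero-error capacity under any positive fraction of erasures, and for the mismatch capacity of memoryless channels.
Under a quasi-polynomial time assumption, the hardness extends to all block lengths up to $2^{\Omega(\sqrt{\log n})}$.
The case $\delta=0$ with unbounded block length is not covered.
The proofs rest on two upper bounds on codes over OR-powers of arbitrary graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a graph whose vertices are the input letters of a noisy channel and whose edges join letters that the receiver may confuse.
For two words $x,y \in V(G)^k$, write $\dist_G(x,y)$ for the number of indices $i$ such that $x_i$ and $y_i$ are distinct and non-adjacent.
A set of words can be used without any risk of error exactly when every two of them are at distance at least $1$.
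Such sets are the independent sets of the strong power $G^k$, so $k$ uses of the channel carry $\alpha(G^k)$ messages.
The {\em Shannon capacity}~\cite{Shannon56} of $G$ is $c(G)=\sup_k \alpha(G^k)^{1/k}$.

The best known tools for bounding $c(G)$ from above are the $\vartheta$-function of Lov\'asz~\cite{Lovasz79} and the minrank parameter of Haemers~\cite{Haemers79}.
The first is efficiently computable but can be far from the truth.
Haviv~\cite{Haviv18} constructed graphs with bounded $\vartheta$-function and polynomially large minrank, which limits the use of $\vartheta$ for approximating minrank.
Linz~\cite{Linz24} constructed $n$-vertex graphs on which $\vartheta$ exceeds the capacity by a factor of $n^{1-\eps}$.
The second is $\NP$-hard to compute~\cite{Peeters96}, and even to approximate within any constant factor~\cite{ChawinH23}.
These results concern particular bounds.
They leave open whether some other efficient method can estimate the rates that zero-error codes achieve.

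For a single use of the channel the answer is negative, as $\alpha(G)$ is $\NP$-hard to approximate within $n^{1-\eps}$~\cite{Hastad99,Zuckerman07}.
This says nothing about longer codes, because a small independence number is no obstacle to communication.
There are graphs with $\alpha(G)=O(\log n)$ and $\alpha(G^2)\geq n$~\cite{AlonO95}.
Moreover, by~\cite{ErdosMT71} and the recent superexponential lower bound on multicolor Ramsey numbers of triangles due to OpenAI (see~\cite{Steiner26}), graphs with $\alpha(G)=2$ can have arbitrarily large capacity.
A reduction must therefore rule out codes that correlate different uses of the channel.

We rule out all such codes, of every length, provided that they tolerate a small fraction of erasures.

\begin{definition}\label{def:robust}
For $0\leq\delta<1$, let $\alpha_\delta(G,k)$ be the largest size of a set $C\subseteq V(G)^k$ such that $\dist_G(x,y)>\delta k$ for all distinct $x,y\in C$.
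The {\em $\delta$-robust capacity} of $G$ is $c_\delta(G)=\limsup_{k\to\infty}\alpha_\delta(G,k)^{1/k}$.
\end{definition}
\noindent
These are the codes that remain error-free when an adversary erases up to $\delta k$ of the received symbols.
For $k<1/\delta$ we have $\alpha_\delta(G,k)=\alpha(G^k)$, and $c_\delta(G)$ tends to $c(G)$ as $\delta$ tends to $0$ (see Lemma~\ref{lemma:GV}).
Our main result is the following.

\begin{theorem}\label{thm:main}
For all $\eps,\delta\in(0,1)$, it is $\NP$-hard to distinguish between the following two cases for an $n$-vertex graph $G$.
\begin{enumerate}
\item $\alpha(G)\geq n^{1-\eps}$.
\item $\alpha_\delta(G,k)\leq n^{\eps k}$ for every $k\geq1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For every $\eps>0$, it is $\NP$-hard to approximate
\begin{enumerate}
\item $\alpha(G^k)^{1/k}$ within a factor of $n^{1-\eps}$, for every fixed $k\geq 1$, and
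\item $c_\delta(G)$ within a factor of $n^{1-\delta-\eps}$, for every fixed $\delta\in(0,1)$.
\end{enumerate}
\end{corollary}
\noindent
Both exponents are optimal, since the two quantities lie in $[1,n]$ and in $[1,n^{1-\delta}]$ respectively.
Thus, unless $\mathsf{P}=\NP$, neither $\vartheta$ nor any other efficiently computable parameter estimates them substantially better than a trivial guess.
We are not aware of an earlier result of this strength even for $k=2$.

With a slightly larger reduction, we handle ordinary zero-error codes whose length exceeds every power of $\log n$.

\begin{theorem}\label{thm:long}
For every $\eps\in(0,1)$ there exists $\gamma>0$ such that, unless $\NP\subseteq\mathsf{DTIME}(n^{O(\log n)})$, no polynomial-time algorithm distinguishes $n$-vertex graphs $G$ with $\alpha(G)\geq n^{1-\eps}$ from those with $\alpha(G^k)\leq n^{\eps k}$ for all $k\leq 2^{\gamma\sqrt{\log n}}$.
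\end{theorem}

Our last result concerns mismatched decoding~\cite{CsiszarN95,MerhavKLS94}.
Here we are given a memoryless channel and a real-valued metric $q$ on pairs of an input letter and an output letter.
On receiving $y$, the decoder outputs the codeword $x$ that maximizes $\sum_i q(x_i,y_i)$, and a tie counts as an error.
The {\em mismatch capacity} is the supremum of the rates, in bits per use, that are achievable with vanishing average error probability.
Determining it is a long-standing problem, which includes the Shannon capacity of graphs as a special case~\cite{CsiszarN95}.

\begin{theorem}\label{thm:mismatch}
For every $\eps\in(0,1)$, it is $\NP$-hard to decide whether the mismatch capacity of a channel with $n$ input letters is at least $(1-\eps)\log n$ or at most $\eps\log n$.
This holds even for the noiseless channel and metrics with values in $\{-1,0,1\}$.
In particular, the mismatch capacity is $\NP$-hard to approximate within any constant factor.
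\end{theorem}

We stress that these results stop short of the Shannon capacity itself.
In Theorem~\ref{thm:main} the running time of the reduction depends on $\delta$, and in Theorem~\ref{thm:long} the block length is bounded.
We prove no useful upper bound on $c(G)$ for the graphs that the reductions produce.

\subsection{Techniques and Related Work}

Each reduction maps a graph $\Gamma$ to its OR-power $G=\Gamma^{\vee t}$, a standard operation in gap amplification (see, e.g.,~\cite{BermanS92}).
A letter of $G$ is a block of $t$ vertices of $\Gamma$, and one adjacent pair of entries makes two blocks confusable.
Our contribution is the analysis.
We show that, for any graph $\Gamma$, the codes in question gain little over repeated use of a single independent set.

The idea is to select a few positions in every block and to project the code on them.
Suppose that the selected entries of each block can be moved along an edge of $\Gamma$ while the other selected entries stay fixed.
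Doing so block after block yields two confusable codewords.
Hence some blocks cannot be moved, and then their selected entries lie in an independent set that is determined by the other selected entries.
As the selection was arbitrary, revealing a small part of a codeword confines many of its remaining entries to short lists.
Iterating this gives a short description of every codeword.

For codes that tolerate erasures, a constant fraction of the blocks cannot be moved, so few rounds are needed.
For ordinary zero-error codes, only one of the $k$ blocks is guaranteed to be immovable, and we cannot afford to reveal a new selection in every round.
We instead reveal two random positions in each group of positions and reuse them.
An inequality whose constants are independent of the dimension, apart from a logarithm, shows that they can imitate the required selection after a few corrections.

Several ingredients have relatives elsewhere.
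Conditioning on random coordinates is familiar from the parallel repetition analysis of Feige and Kilian~\cite{FeigeK00}.
The elimination argument in Lemma~\ref{lemma:peel} is modeled on the one used for pseudo-cubes in multiclass learning~\cite{DanielyS14,BrukhimCDMY22}.
Lemma~\ref{lemma:reuse} is in the spirit of reverse hypercontractivity~\cite{MosselOS13} and of the spread lemma~\cite{AlweissLWZ21}.
Finally, Alon and Lubetzky~\cite{AlonL06} showed that a fixed prefix of the sequence $\alpha(G^k)^{1/k}$ need not approximate its limit.
Corollary~\ref{cor:main} shows that the terms themselves cannot be approximated efficiently.

\paragraph{Outline.}
Section~\ref{sec:prelim} contains the background we need.
Sections~\ref{sec:resample} and~\ref{sec:guess} give the two upper bounds on codes over OR-powers.
The hardness results are derived in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

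All graphs are finite and simple, and $\log$ is to base $2$.
We write $[t]=\{1,\ldots,t\}$ and $H_t=\sum_{j=1}^t 1/j\leq1+\ln t$, with $H_0=0$.
For a vector $z$, we denote by $z_{-i}$ the vector obtained by deleting its $i$th coordinate.

\subsection{Robust Capacity}

For $x,y\in V(G)^k$, let $\adj_G(x,y)$ be the number of indices $i$ such that $x_i$ and $y_i$ are adjacent.
The Hamming distance between $x$ and $y$ is thus $\dist_G(x,y)+\adj_G(x,y)$.
The next lemma follows from the usual Singleton and Gilbert--Varshamov arguments.

\begin{lemma}\label{lemma:GV}
For every $n$-vertex graph $G$ and $\delta\in(0,1)$,
\[\tfrac12\,\alpha(G)^{1-\delta}\leq c_\delta(G)\leq n^{1-\delta}.\]
In addition, $\lim_{\delta\to0}c_\delta(G)=c(G)$.
\end{lemma}

\begin{proof}
Words at distance greater than $\delta k$ remain distinct after $\lfloor\delta k\rfloor$ coordinates are deleted.
This gives the upper bound.

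Now let $I$ be a maximum independent set of $G^\ell$, and suppose that $\rho=\delta\ell<1$.
A greedy choice yields a subset of $I^r$ with pairwise Hamming distances greater than $\rho r$ and size at least
\[|I|^{(1-\rho)r}\Big/\sum_{j\leq\rho r}\binom rj.\]
Viewed as words of length $\ell r$, its members satisfy $\dist_G(x,y)>\delta\ell r$.
For $\ell=1$, bounding the sum by $2^r$ gives the lower bound.
For $\rho\leq1/2$ the sum is at most $2^{h(\rho)r}$, where $h$ is the binary entropy function.
Hence $\liminf_{\delta\to0}c_\delta(G)\geq\alpha(G^\ell)^{1/\ell}$ for every $\ell$.
Since $c_\delta(G)\leq c(G)$, the last assertion follows.
\end{proof}

\subsection{OR-Powers}

\begin{definition}
For a graph $\Gamma$ on the vertex set $V$, the {\em OR-power} $\Gamma^{\vee t}$ is the graph on $V^t$ in which two vertices are adjacent if they are adjacent in $\Gamma$ in at least one coordinate.
\end{definition}
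\noindent
A set is independent in $\Gamma^{\vee t}$ if and only if all of its $t$ projections are independent in $\Gamma$.
This gives the following well-known fact.

\begin{fact}\label{fact:or}
For every graph $\Gamma$ and every $t\geq1$, $\alpha(\Gamma^{\vee t})=\alpha(\Gamma)^t$.
\end{fact}
\noindent
We view a word $x$ of length $k$ over $\Gamma^{\vee t}$ as $k$ {\em blocks}, each consisting of $t$ {\em positions}.
We write $x_{i,p}\in V$ for the entry at position $p$ of block $i$.

\subsection{Hardness of the Independence Number}

The only complexity-theoretic result we use is the following.

\begin{theorem}[\cite{Hastad99,Zuckerman07}]\label{thm:HZ}
For every $\eps>0$, it is $\NP$-hard to distinguish $n$-vertex graphs $\Gamma$ with $\alpha(\Gamma)\geq n^{1-\eps}$ from those with $\alpha(\Gamma)\leq n^\eps$.
\end{theorem}
\noindent
When applying it, we may assume that $n$ exceeds any given constant.

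\section{Upper Bounds on Codes via Resampling}\label{sec:resample}

In this section we bound codes over OR-powers in which every two words are far apart.
The bound per letter does not depend on the length of the code.

\subsection{Moving Along Edges}

Fix a graph $\Gamma$ on a vertex set $V$.
We first show that a random vertex can be replaced by a neighbor without changing its distribution, unless it falls in a certain independent set.

\begin{lemma}\label{lemma:move}
For every distribution $\mu$ on $V$, there exist an independent set $I(\mu)$ of $\Gamma$ and a random pair $(Z,Z')$, with both marginals equal to $\mu$, such that $Z$ and $Z'$ are adjacent whenever $Z\notin I(\mu)$.
\end{lemma}

\begin{proof}
Assign nonnegative weights $w(uv)$ to the edges so that $\sum_v w(uv)\leq\mu(u)$ for every vertex $u$ and, subject to this, the total weight is maximum.
Let $I(\mu)$ be the set of vertices for which the inequality is strict.
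This set is independent, because the weight of an edge inside it could be increased.
Give probability $w(uv)$ to every ordered pair $(u,v)$ of adjacent vertices, and probability $\mu(u)-\sum_v w(uv)$ to every pair $(u,u)$.
The resulting random pair is as required.
\end{proof}

We fix one such set $I(\mu)$ and one such pair for every $\mu$.
Applying the lemma to one coordinate at a time gives the following.

\begin{lemma}\label{lemma:sweep}
Let $Z=(Z_1,\ldots,Z_r)$ be a random vector in $V^r$, and let $\mu_{i,u}$ be the distribution of $Z_i$ conditioned on $Z_{-i}=u$.
Then there exist $z,z'$ in the support of $Z$ such that the number of indices $i$ for which $z_i$ and $z'_i$ are not adjacent is at most
\[\sum_{i=1}^r\Pr\big[Z_i\in I(\mu_{i,Z_{-i}})\big].\]
\end{lemma}

\begin{proof}
Put $Z^{(0)}=Z$.
For $i=1,\ldots,r$, obtain $Z^{(i)}$ from $Z^{(i-1)}$ as follows.
Keep the vector $u=Z^{(i-1)}_{-i}$, and update the $i$th coordinate according to the pair that Lemma~\ref{lemma:move} provides for $\mu_{i,u}$.
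This preserves the conditional distribution of the $i$th coordinate, so by induction every $Z^{(i)}$ is distributed as $Z$.

The $i$th coordinate is touched only in step $i$.
Hence $Z^{(0)}_i$ and $Z^{(r)}_i$ are adjacent except with probability at most $\Pr[Z_i\in I(\mu_{i,Z_{-i}})]$.
The claim follows by linearity of expectation.
\end{proof}

\subsection{Codes with Large Distance}

\begin{theorem}\label{thm:robust}
Let $\Gamma$ be an $n$-vertex graph with $\alpha(\Gamma)=\alpha$, let $G=\Gamma^{\vee t}$, and let $0<\delta\leq1$.
Suppose that $C\subseteq V(G)^k$ satisfies $\dist_G(x,y)>\delta\cdot\adj_G(x,y)$ for all distinct $x,y\in C$.
Then
\[|C|^{1/k}\leq(t\alpha)^t\cdot\Big(\frac{4en}{\delta}\Big)^{4H_t/\delta}.\]
\end{theorem}

\begin{proof}
Put $\eta=\delta/2$ and $\Lambda=(2en/\eta)^{2/\eta}$, and define $\beta(f)=(t\alpha)^f\Lambda^{H_f}$ for $0\leq f\leq t$.
Since $H_f-H_{f-g}\geq g/f$, for $f\geq 1$ and $0\leq g\leq f$ we have
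\begin{equation}\label{eq:beta}
\beta(f-g)\leq\beta(f)\cdot(t\alpha)^{-g}\cdot\Lambda^{-g/f}.
\end{equation}
We prove the following claim by induction on $\sum_i|F_i|$.
If $F_1,\ldots,F_k\subseteq[t]$ and the words of a set $A\subseteq C$ all agree at every position $(i,p)$ with $p\notin F_i$, then
\begin{equation}\label{eq:claim}
|A|\leq\prod_{i=1}^k\beta(|F_i|).
\end{equation}
The theorem is the case $A=C$ and $F_1=\cdots=F_k=[t]$.

If all the sets $F_i$ are empty then $|A|\leq1$, and~\eqref{eq:claim} holds.
Otherwise, let $J=\{i: F_i\neq\emptyset\}$ and $r=|J|\geq1$.
We may assume that $A$ is nonempty, and we let $X$ be a uniformly random word of $A$.

Consider a selection $\tau\in\prod_{i\in J}F_i$ of one position in every block of $J$.
For $x\in A$, $i\in J$, and $p\in F_i$, let $\mu$ be the distribution of $X_{i,p}$ conditioned on $X_{j,\tau_j}=x_{j,\tau_j}$ for all $j\in J\setminus\{i\}$.
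Call $p$ {\em predictable} if $x_{i,p}\in I(\mu)$, and let $P_i(x,\tau)\subseteq F_i$ be the set of predictable positions.
Note that $P_i(x,\tau)$ does not depend on $\tau_i$.

We first show that every selection $\tau$ satisfies
\begin{equation}\label{eq:stuck}
\sum_{i\in J}\Pr\big[\tau_i\in P_i(X,\tau)\big]>\eta r.
\end{equation}
If not, apply Lemma~\ref{lemma:sweep} to $Z=(X_{i,\tau_i})_{i\in J}$.
It gives words $x,y\in A$ such that $x_{i,\tau_i}$ and $y_{i,\tau_i}$ are adjacent in $\Gamma$ for all but at most $\eta r$ indices $i\in J$.
For each such index, the $i$th blocks of $x$ and $y$ are adjacent in $G$, and the blocks outside $J$ are equal.
Therefore $\adj_G(x,y)\geq(1-\eta)r\geq r/2$, so $x\neq y$, and
\[\dist_G(x,y)\leq\eta r\leq\delta\cdot\adj_G(x,y).\]
This contradicts the assumption on $C$.

Now average~\eqref{eq:stuck} over a uniformly random $\tau$.
As $P_i$ does not depend on $\tau_i$, we obtain
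\[\E_{\tau,X}\sum_{i\in J}\frac{|P_i(X,\tau)|}{|F_i|}>\eta r.\]
Fix $\tau$ for which the expectation over $X$ exceeds $\eta r$.
The sum is always at most $r$, so at least an $\eta/2$ fraction of the words $x\in A$ satisfy
\begin{equation}\label{eq:good}
\sum_{i\in J}\frac{|P_i(x,\tau)|}{|F_i|}\geq\frac{\eta r}{2}.
\end{equation}

Partition these words into classes according to three pieces of data: the vector $(x_{i,\tau_i})_{i\in J}$, the sets $P_i=P_i(x,\tau)$, and the entries $x_{i,p}$ with $p\in P_i$.
There are at most $n^r$ choices for the first.
Once the first two are fixed, every entry in the third belongs to a known independent set of $\Gamma$, so there are at most $\alpha^{\sum_i|P_i|}$ choices for the third.

The words of a class agree outside the sets $F_i\setminus P_i$, and by~\eqref{eq:good} some $P_i$ is nonempty.
By the induction hypothesis,~\eqref{eq:beta}, and~\eqref{eq:good}, the size of the class is at most
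\[(t\alpha)^{-\sum_i|P_i|}\cdot\Lambda^{-\eta r/2}\cdot\prod_{i=1}^k\beta(|F_i|).\]
Observe that $\sum_{P\subseteq F_i}t^{-|P|}=(1+1/t)^{|F_i|}\leq e$ for every $i\in J$.
Summing over all classes thus gives
\[\frac\eta2\cdot|A|\leq(en)^r\cdot\Lambda^{-\eta r/2}\cdot\prod_{i=1}^k\beta(|F_i|)=\Big(\frac\eta2\Big)^r\cdot\prod_{i=1}^k\beta(|F_i|).\]
Since $r\geq1$, this proves~\eqref{eq:claim}.
\end{proof}

\section{Upper Bounds on Codes via Sequential Guessing}\label{sec:guess}

Applied with $\delta<1/k$, Theorem~\ref{thm:robust} gives a useful bound on $\alpha(G^k)$ only when $k$ is smaller than $t$.
In this section we obtain a bound that remains useful when $k$ is exponential in $t$, as long as $t=O(\log n)$.

\subsection{Short Lists}

We start with a counterpart of Lemma~\ref{lemma:sweep} that allows no exceptional coordinates.

\begin{lemma}\label{lemma:peel}
Let $K$ be a graph, let $r\geq1$, and let $S\subseteq V(K)^r$ be a set in which no two points are adjacent in all $r$ coordinates.
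Then there exist independent sets $L_i(u)$ of $K$, for $i\in[r]$ and $u\in V(K)^{r-1}$, such that every $z\in S$ satisfies $z_i\in L_i(z_{-i})$ for some $i$.
\end{lemma}

\begin{proof}
Say that $z'$ is an {\em $i$-neighbor} of $z$ if $z'_{-i}=z_{-i}$ and $z'_i$ is adjacent to $z_i$.
Every nonempty set $S'\subseteq S$ contains a point that, for some $i$, has no $i$-neighbor in $S'$.
Otherwise, we could start at any point of $S'$ and move within $S'$ to a $1$-neighbor, then to a $2$-neighbor, and so on.
After $r$ moves we would reach a point adjacent to the initial one in all coordinates.

Begin with $S'=S$ and with empty lists.
Repeatedly choose such a point $z$ and index $i$, add $z_i$ to $L_i(z_{-i})$, and delete $z$ from $S'$, until $S'$ is empty.
Consider two vertices added to the same list $L_i(u)$.
The point responsible for the later one was still present when the earlier one was added, so the two vertices are not adjacent.
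\end{proof}

\subsection{Reusing Random Samples}

The next lemma concerns a subset $\calA$ of a product space and two random samples in each coordinate.
It says that $\calA$ typically receives noticeable weight when one may choose freely between the two samples and must pay for any other choice.

\begin{lemma}\label{lemma:reuse}
Let $\Omega_1,\ldots,\Omega_D$ be nonempty finite sets, let $0<\xi\leq1/e$, and put $\lambda=4\ln(1/\xi)$.
Choose $a_\ell,b_\ell\in\Omega_\ell$ uniformly and independently for all $\ell$, and define
\[w_\ell(p)=\tfrac12\cdot\mathbf{1}[p=a_\ell]+\tfrac12\cdot\mathbf{1}[p=b_\ell]+\xi\qquad(p\in\Omega_\ell).\]
Then every set $\calA\subseteq\prod_\ell\Omega_\ell$ of density $\rho>0$ satisfies
\[\E\ln\sum_{T\in\calA}\prod_{\ell=1}^D w_\ell(T_\ell)\geq\lambda\ln\rho.\]
\end{lemma}

\begin{proof}
We first consider a single coordinate and omit its index.
We claim that every nonzero function $f:\Omega\to[0,\infty)$, with mean $\E f$ under the uniform distribution, satisfies
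\begin{equation}\label{eq:single}
\E\ln\sum_{p\in\Omega}w(p)f(p)^\lambda\geq\lambda\ln\E f.
\end{equation}
By homogeneity we may assume that $\E f=1$, so $M=\max f\geq1$.
The sum in~\eqref{eq:single}, which we denote by $Y$, is at least $(f(a)^\lambda+f(b)^\lambda)/2+\xi M^\lambda$.
Since $\xi=e^{-\lambda/4}$, we have $Y\geq1$ whenever $M\geq e^{1/4}$, and then we are done.

Otherwise, the function $u=\max\{\ln f,-1/4\}$ takes values in $[-1/4,1/4]$ and satisfies $e^{\lambda u}\leq f^\lambda+\xi$.
Using $\lambda\geq4$ and convexity, we get
\[Y\geq\frac{e^{\lambda u(a)}+e^{\lambda u(b)}}2\geq\Big(\frac{e^{4u(a)}+e^{4u(b)}}2\Big)^{\lambda/4}.\]
For $|z|\leq1$ we have $\ln\cosh z\geq z^2/2-z^4/12\geq5z^2/12$.
Hence
\begin{align*}
\frac{\ln Y}{\lambda}&\geq\frac{u(a)+u(b)}2+\frac14\ln\cosh\big(2(u(a)-u(b))\big)\\
&\geq\frac{u(a)+u(b)}2+\frac5{12}\big(u(a)-u(b)\big)^2,
\end{align*}
and the expectation of the last expression is $\E u+\frac56\Var(u)$.
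On the other hand, $e^y\leq1+y+\frac23y^2$ for $|y|\leq1/2$.
Applying this to $y=u-\E u$ gives
\[0=\ln\E f\leq\ln\E e^u\leq\E u+\tfrac23\Var(u).\]
It follows that $\E\ln Y\geq0$, which proves~\eqref{eq:single}.

We now prove the lemma by induction on $D$, the case $D=0$ being trivial.
For $p\in\Omega_1$, let $\rho_p$ be the density of the section $\{T':(p,T')\in\calA\}$, and let $Y_p$ be the total weight of this section under $w_2,\ldots,w_D$.
In the sums below we keep only those $p$ with $\rho_p>0$, for which $Y_p>0$.
Fix $a_1$ and $b_1$.
The function $(y_p)\mapsto\ln\sum_p w_1(p)e^{y_p}$ is convex and increasing.
By Jensen's inequality over the remaining samples and the induction hypothesis,
\[\E\ln\sum_p w_1(p)Y_p\geq\ln\sum_p w_1(p)e^{\E\ln Y_p}\geq\ln\sum_p w_1(p)\rho_p^\lambda.\]
Take the expectation over $a_1,b_1$ and apply~\eqref{eq:single} to $f(p)=\rho_p$, whose mean is $\rho$.
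\end{proof}

\subsection{Zero-Error Codes}

\begin{theorem}\label{thm:zero}
Let $\Gamma$ be a graph on $n\geq3$ vertices with $\alpha(\Gamma)=\alpha$.
Let $t=sm$ for positive integers $s$ and $m$, and let $G=\Gamma^{\vee t}$.
Then for every $k\geq1$,
\[\alpha(G^k)^{1/k}\leq(m\alpha)^t\cdot n^{2sH_m}\cdot\exp\big(m+5m\cdot\ln k\cdot\ln(nkt)\big).\]
\end{theorem}

\begin{proof}
Let $C$ be an independent set of $G^k$, and let $V$ be the vertex set of $\Gamma$.
We describe a random process that outputs each word of $C$ with probability at least $e^{-Bk}$, where $e^B$ is the claimed bound.
This implies $|C|\leq e^{Bk}$.

\paragraph{States and lists.}
Split each of the $k$ blocks into $s$ {\em groups} of $m$ positions.
A {\em state} specifies a set of {\em free} positions and a vertex of $V$ at each of the other positions.
We require that all groups of the same block have the same number of free positions.
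A block is {\em active} if it has a free position, and a word is {\em consistent} with the state if it has the specified entries.

A {\em selection} $T$ consists of one free position in every group of every active block.
We write $T_i$ for its part in block $i$ and $T_{-i}$ for the rest, and $x_{T_i}\in V^s$ and $x_{T_{-i}}$ for the corresponding entries of a word $x$.

Fix a state with an active block and a selection $T$.
Project the consistent words of $C$ on $T$, viewing the result as a set of points with one coordinate in $\Gamma^{\vee s}$ for each active block.
No two of these points are adjacent in all coordinates.
Indeed, two such points would come from distinct words that are adjacent in $G$ in every active block and equal in all the others.
By Lemma~\ref{lemma:peel} and Fact~\ref{fact:or}, there are lists $L_{T,i}(\cdot)\subseteq V^s$ of size at most $\alpha^s$ such that every consistent $x\in C$ satisfies
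\begin{equation}\label{eq:list}
x_{T_i}\in L_{T,i}(x_{T_{-i}})
\end{equation}
for some active block $i$.
Fix such lists for all states and selections.

\paragraph{The trajectory of a codeword.}
Let $x\in C$ be consistent with a state that has an active block.
For some $i$, condition~\eqref{eq:list} holds for at least a $1/k$ fraction of the selections.
By averaging, there is a value $\sigma$ of $T_i$ for which the set $\calA$ of all $T_{-i}$ satisfying~\eqref{eq:list} has density at least $1/k$.
Fix one such pair $(i,\sigma)$ as a function of $x$ and the state.
The {\em next state} of $x$ is obtained by making the $s$ positions of $\sigma$ non-free and recording the entries of $x$ there.

Starting from the state in which all positions are free, this defines a deterministic {\em trajectory} of $x$.
It has $km$ steps and ends in a state that records all of $x$.

\paragraph{The process.}
For every group choose two uniformly random linear orders on its positions, all independently, and denote the collection of orders by $\pi$.
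In a given state, the two {\em samples} of a group in an active block are its first free positions in the two orders.
Put $\xi=1/(nkt)$ and $\lambda=4\ln(nkt)$.
The process starts with all positions free and with an empty table of guesses, and it repeats the following step $km$ times.
\begin{enumerate}
\item For every sample that has no entry in the table, store a uniformly random vertex of $V$.
\item Choose a uniformly random active block $i$, and choose $T_i$ uniformly.
\item In every group of every other active block, independently, choose a pair consisting of a free position and a vertex of $V$.
Each pair has weight $\xi$, and each of the two samples adds $1/2$ to the weight of the pair formed by itself and its entry in the table.
The choice is proportional to the weights.
This determines $T_{-i}$ and a vector $u$ of vertices, which is not stored.
\item Choose a uniformly random element of $L_{T,i}(u)$, record it at the positions of $T_i$, and make them non-free.
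Abort if the list is empty.
\end{enumerate}
At the end, the process outputs the recorded word.

\paragraph{Analysis.}
Fix $x\in C$, and let $p_\pi(x)$ be the probability of the output $x$ given $\pi$.
It is at least the probability that all entries of the table agree with $x$ and that the states follow the trajectory of $x$.
Suppose that this has held so far, and let $(i,\sigma)$ and $\calA$ be the objects associated with $x$ and the current state.

Item~1 succeeds with probability $1/n$ for each new entry of the table.
Item~2 chooses $i$ and $\sigma$ with probability at least $1/(km^s)$.
In Item~3 there are at most $ks$ groups, and the total weight in each is at most $1+\xi nm$.
The product of the normalizing factors is thus at most $(1+\xi nm)^{ks}\leq e$.
Therefore, the probability that $T_{-i}\in\calA$ and $u=x_{T_{-i}}$ is at least $Y/e$, where
\[Y=\sum_{T'\in\calA}\prod_\ell w_\ell(T'_\ell).\]
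Here $\ell$ ranges over the groups involved, and $w_\ell$ is defined from their samples as in Lemma~\ref{lemma:reuse}.
Given this event, Item~4 chooses $x_\sigma$ with probability at least $\alpha^{-s}$, by~\eqref{eq:list}.

We next average over $\pi$, using the fact that the trajectory of $x$ does not depend on $\pi$.
At every step of the trajectory, the samples are independent and uniform among the free positions of their groups.
Lemma~\ref{lemma:reuse} therefore gives $\E_\pi\ln Y\geq-\lambda\ln k$.

It remains to count the entries of the table.
Fix a group and one of its two orders.
Along the trajectory, its free positions are removed one at a time.
When $f\geq2$ of them are left, the next removal changes the first free position with probability $1/f$.
So the expected number of positions that ever serve as the sample for this order is $1+\sum_{f=2}^m1/f=H_m$.
The expected size of the table is hence at most $2ksH_m$.

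Combining these estimates over the $km$ steps, we obtain
\[\E_\pi\ln\frac1{p_\pi(x)}\leq2ksH_m\ln n+km\big(\ln k+s\ln m+1+\lambda\ln k+s\ln\alpha\big)\leq Bk,\]
where we used $1+\lambda\leq5\ln(nkt)$.
By Jensen's inequality $\E_\pi p_\pi(x)\geq e^{-Bk}$, as required.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We first prove a statement from which both Theorem~\ref{thm:main} and Theorem~\ref{thm:mismatch} follow.

\begin{theorem}\label{thm:general}
For all $\eps,\delta\in(0,1)$, it is $\NP$-hard to distinguish between the following two cases for an $N$-vertex graph $G$.
\begin{enumerate}
\item $\alpha(G)\geq N^{1-\eps}$.
\item For every $k$, every set $C\subseteq V(G)^k$ with $|C|>N^{\eps k}$ contains distinct words $x,y$ with $\dist_G(x,y)\leq\delta\cdot\adj_G(x,y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a constant $t$ with $4H_t/\delta\leq\eps t/3$.
Let $\Gamma$ be an $n$-vertex instance of the problem in Theorem~\ref{thm:HZ} with parameter $\eps/3$.
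The graph $G=\Gamma^{\vee t}$ has $N=n^t$ vertices and can be constructed in polynomial time.
If $\alpha(\Gamma)\geq n^{1-\eps/3}$, then $\alpha(G)\geq N^{1-\eps/3}$ by Fact~\ref{fact:or}.
If $\alpha(\Gamma)\leq n^{\eps/3}$, then by Theorem~\ref{thm:robust} every set $C$ with no pair as in the second case satisfies
\[|C|^{1/k}\leq t^t\cdot N^{\eps/3}\cdot(4e/\delta)^{\eps t/3}\cdot N^{\eps/3}.\]
For sufficiently large $n$ this is at most $N^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\adj_G(x,y)\leq k$, the second case of Theorem~\ref{thm:general} implies that $\alpha_\delta(G,k)\leq N^{\eps k}$ for every $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume that $\eps<1$, and we apply Theorem~\ref{thm:main} with $\eps/3$.
For the first item, take $\delta<1/k$.
Then $\alpha(G^k)^{1/k}\geq\alpha(G)\geq n^{1-\eps/3}$ in the first case, whereas $\alpha(G^k)^{1/k}=\alpha_\delta(G,k)^{1/k}\leq n^{\eps/3}$ in the second.
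For the second item, Lemma~\ref{lemma:GV} gives $c_\delta(G)\geq\frac12n^{1-\delta-\eps/3}$ in the first case, whereas $c_\delta(G)\leq n^{\eps/3}$ in the second.
For large $n$, both ratios exceed the stated factors.
\end{proof}

We turn to the result on longer codes.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Fix a constant $m$ with $2H_m/m\leq\eps/4$, and put $\gamma=\eps/(120m)$.
Let $\Gamma$ be an $n$-vertex instance of the problem in Theorem~\ref{thm:HZ} with parameter $\eps/4$, where $n$ is sufficiently large.
Let $s=\lceil(\ln n)/m\rceil$ and $t=sm$, so that $\ln n\leq t\leq2\ln n$.
The graph $G=\Gamma^{\vee t}$ has $N=n^t$ vertices and can be constructed in time $n^{O(\log n)}$.
If $\alpha(\Gamma)\geq n^{1-\eps/4}$, then $\alpha(G)\geq N^{1-\eps}$.

Suppose that $\alpha(\Gamma)\leq n^{\eps/4}$, and let $k\leq2^{\gamma\sqrt{\log N}}$.
Since $\ln^2n\leq\ln N\leq2\ln^2n$, we have $\ln k\leq2\gamma\ln n$ and $\ln(nkt)\leq3\ln n$.
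Consequently,
\[5m\cdot\ln k\cdot\ln(nkt)\leq30m\gamma\ln^2n\leq\frac\eps4\ln N.\]
In addition, each of $\alpha(\Gamma)^t$, $n^{2sH_m}=N^{2H_m/m}$, and $m^te^m$ is at most $N^{\eps/4}$.
Theorem~\ref{thm:zero} now gives $\alpha(G^k)\leq N^{\eps k}$.
An algorithm that distinguishes the two cases in time polynomial in $N$ would therefore solve an $\NP$-hard problem in time $n^{O(\log n)}$.
\end{proof}

Finally, we prove the result on mismatched decoding.

\begin{proof}[Proof of Theorem~\ref{thm:mismatch}]
Let $G$ be an $N$-vertex instance of the problem in Theorem~\ref{thm:general} with $\delta=1/2$.
Consider the noiseless channel on the alphabet $V(G)$.
Define $q(u,v)$ to be $0$ if $u=v$, $1$ if $u$ and $v$ are adjacent, and $-1$ otherwise.
When $y$ is sent, a codeword $x$ receives the score $\adj_G(x,y)-\dist_G(x,y)$, and $y$ itself receives the score $0$.

If $G$ has an independent set $I$ of size at least $N^{1-\eps}$, use the code $I^k$.
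Every codeword other than the transmitted one receives a negative score, so the mismatch capacity is at least $(1-\eps)\log N$.

In the second case of Theorem~\ref{thm:general}, consider a code of length $k$ with average error probability at most $1/2$.
The channel is noiseless, so at least half of the messages are always decoded correctly.
Their codewords are distinct and form a set $C$.
If $|C|>N^{\eps k}$, then $C$ contains distinct words $x,y$ with $\dist_G(x,y)\leq\adj_G(x,y)/2$.
As $x\neq y$, this forces $\adj_G(x,y)\geq1$.
Hence $x$ receives a positive score when $y$ is sent, a contradiction.
The code therefore has at most $2N^{\eps k}$ messages, and the mismatch capacity is at most $\eps\log N$.
\end{proof}

\end{document}
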